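\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lf}[1]{\overleftarrow{#1}}
\newcommand{\rf}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Antiassociativity of finite groupoids]{Undecidability of antiassociativity for finite groupoids and equivalence of binary trees modulo an automaton}
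\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A groupoid is antiassociative if different bracketings of a product always induce different operations on it.
We prove that no algorithm recognises this property from the multiplication table of a finite groupoid, even when the operation is $x \circ y = \varphi_0(x) + \varphi_1(y)$ for two linear transformations of a vector space over $\ZZ_2$.
The proof labels the leaves of binary trees by the states of a finite automaton and turns computations into pairs of trees with the same labels.
It follows that equality of associative spectra of finite groupoids is undecidable.
Moreover, the number of terms needed to tell apart the spectra of $n$-element groupoids, a function introduced by Cs\'ak\'any and Waldhauser, has no computable upper bound.
\end{abstract}

\maketitle

\section{Introduction}

A product $x_1 \circ \dots \circ x_n$ can be bracketed in $C_{n-1}$ ways, where $C_k$ is the $k$-th Catalan number, and one may ask of any binary operation which of these bracketings give the same result.
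An equation between two of them is called a \emph{bracketing identity}.
Associative operations satisfy all bracketing identities, and subtraction, although nonassociative, satisfies infinitely many nontrivial ones.
At the far end stand the \emph{antiassociative} operations, which satisfy only the trivial ones.
These can be very small: implication on the two truth values is an example \cite[4.3]{CW}.

If the underlying set is finite, then any single bracketing identity can be checked from the multiplication table.
Antiassociativity, however, is a statement about infinitely many identities, and so far it has been settled by arguments adapted to particular groupoids.
Cs\'ak\'any and Waldhauser \cite{CW}, who call such groupoids \emph{Catalan}, dealt with all two-element groupoids and several three-element ones.
Braitt, Hobby and Silberger \cite{BHS}, who call them \emph{completely dissociative}, established the property for many small groupoids.
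Lehtonen and Waldhauser characterised the antiassociative graph algebras \cite{LW-graph}.
For quasigroups, Belousov \cite{Belousov} showed that a nontrivial bracketing identity forces the operation to be affine over a group, and Lehtonen and Waldhauser \cite{LW} determined all bracketing identities of linear quasigroups.
(Moura \cite{Moura} studies related questions for operations of higher arity.)
To our knowledge, it has remained open whether there is a test for antiassociativity that works for every finite groupoid.

Our main result is that there is no such test (Theorem~\ref{thm:main}).
From a Turing machine we construct a finite groupoid that satisfies a nontrivial bracketing identity if and only if the machine halts.
Thus antiassociativity is an undecidable property of finite algebras, like the finite basis property \cite{McKenzie}.
The operations that we construct have the simple form $x \circ y = \varphi_0(x) + \varphi_1(y)$, where $\varphi_0$ and $\varphi_1$ are linear transformations of a finite vector space over $\ZZ_2$.
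Both transformations are necessarily singular, for if either of them is invertible, then a nontrivial bracketing identity always holds (Proposition~\ref{prop:invertible}).

The starting point is an idea of \cite{LW}.
There each leaf of a binary tree is labelled by the product of $\varphi_0$ and $\varphi_1$ along its address, and a bracketing identity holds exactly when the two trees carry the same sequence of labels.
For automorphisms, a comparison of consecutive leaves reduces this condition to congruences between depths.
We keep the labelling but give up invertibility, so that the labels are produced by an arbitrary finite automaton.
The existence of a nontrivial identity then becomes an ambiguity problem for a grammar.
Ambiguity of context-free grammars is a classical undecidable problem \cite{Cantor}, but our grammars have only one rule for each letter, so the usual encodings, which choose among several rules, are not available.
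Instead, we simulate each instruction of a machine by two rules that overlap in a single letter, and we show that this creates no ambiguity other than that coming from a cycle of the machine (Proposition~\ref{prop:simulation}).
For this step we borrow tools from the theory of diagram groups \cite{GS} and of confluent rewriting systems \cite{Huet,SOK}.

The numbers of operations induced by the bracketings of each size form the \emph{associative spectrum} of a groupoid \cite{CW}.
Since there are finitely many groupoids on an $n$-element set, there is a least number $f(n)$ such that the spectra of two $n$-element groupoids coincide as soon as their first $f(n)$ terms do.
Cs\'ak\'any and Waldhauser introduced this function in the list of problems that closes \cite{CW}, and they asked for $f(3)$.
We do not determine that value, but we show that the general question has no effective answer: $f$ has no computable upper bound (Corollary~\ref{cor:f}).
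We also show that one cannot decide whether two finite groupoids have the same spectrum or the same bracketing identities (Corollary~\ref{cor:spectra}).
By contrast, it is decidable whether they have the same identities \cite{Kalicki}.

\section{Preliminaries}

\subsection{Groupoids, bracketings, associative spectrum}

We write $[n] := \{1, \dots, n\}$.
The set of all words over an alphabet $\Gamma$ is $\Gamma^*$, the empty word is $\varepsilon$, and a \emph{factor} of a word is a block of consecutive letters.

A \emph{groupoid} $\alg{A} = (A, {\circ})$ is a nonempty set with one binary operation.
A \emph{bracketing} of size $n$ is a groupoid term in which the variables $x_1, \dots, x_n$ occur once each and in this order.
A \emph{bracketing identity} is an identity $t \approx t'$ between bracketings of the same size, and it is \emph{nontrivial} if $t \neq t'$.
Let $s_n(\alg{A})$ be the number of term operations of $\alg{A}$ induced by bracketings of size $n$.
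The sequence $(s_n(\alg{A}))_{n \geq 1}$ is the \emph{associative spectrum} of $\alg{A}$.
We say that $\alg{A}$ is \emph{antiassociative} if it satisfies no nontrivial bracketing identity, that is, if $s_n(\alg{A}) = C_{n-1}$ for all $n$.

\subsection{Binary trees}

A \emph{binary tree} is a finite rooted tree in which each internal vertex has a left child and a right child.
We number the leaves $1, \dots, n$ from left to right, and we identify bracketings of size $n$ with binary trees with $n$ leaves in the usual way.
The \emph{address} $\alpha_T(v) \in \{0,1\}^*$ of a vertex $v$ of $T$ records the path from the root to $v$, with $0$ for a step to the left and $1$ for a step to the right.
A tree is determined by the addresses of its leaves.
To \emph{graft} a tree $U$ onto a leaf of $T$ is to identify that leaf with the root of $U$.
The \emph{right comb} with $p$ leaves is the tree with leaf addresses $0, 10, \dots, 1^{p-2}0, 1^{p-1}$.

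\section{Equivalence of binary trees modulo an automaton}

\subsection{Linear groupoids}

We call a groupoid \emph{linear} if its operation is
\[
x \circ y = \varphi_0(x) + \varphi_1(y),
\]
where $\varphi_0$ and $\varphi_1$ are endomorphisms of an abelian group $(A, {+})$.
For $w \in \{0,1\}^*$, define $\varphi_w$ by $\varphi_\varepsilon := \id_A$ and $\varphi_{jw} := \varphi_j \varphi_w$ $(j \in \{0,1\})$.
The following criterion is proved in \cite[Proposition~4.1]{LW} for automorphisms, and the argument is the same for endomorphisms.

\begin{proposition}\label{prop:linear}
Let $t$ and $t'$ be bracketings of size $n$, with trees $T$ and $T'$.
A linear groupoid satisfies $t \approx t'$ if and only if $\varphi_{\alpha_T(i)} = \varphi_{\alpha_{T'}(i)}$ for all $i \in [n]$.
\end{proposition}

\begin{proof}
By induction on $n$, the value of $t$ at $(a_1, \dots, a_n)$ is $\sum_{i} \varphi_{\alpha_T(i)}(a_i)$.
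Hence the condition is sufficient.
Setting all but one of the $a_i$ equal to $0$ shows that it is necessary.
\end{proof}

Finite linear quasigroups are never antiassociative \cite[Corollary~6.8]{LW}.
In fact, one invertible coefficient is enough for this conclusion.

\begin{proposition}\label{prop:invertible}
If a linear groupoid is finite and at least one of $\varphi_0$, $\varphi_1$ is bijective, then it is not antiassociative.
\end{proposition}

\begin{proof}
By symmetry, assume that $\varphi_0$ is bijective.
Choose $k, p \geq 1$ such that $\varphi_0^k = \id_A$ and $\gamma := \varphi_1^p$ is idempotent.
Let $U$ be a tree whose first and last leaves have addresses $0^k$ and $1^p$.
Let $U_1$ and $U_2$ be obtained by grafting a copy of $U$ onto the first and onto the last leaf of $U$, respectively.
Their first leaves have different depths, so $U_1 \neq U_2$.

Since $\gamma \varphi_0^k = \gamma = \gamma \varphi_1^p$, the sequence $(\gamma \varphi_{\alpha_U(i)})_i$ has the form $(\gamma, \Theta, \gamma)$ for some sequence $\Theta$.
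The corresponding sequences for $U_1$ and $U_2$ are therefore both $(\gamma, \Theta, \gamma, \Theta, \gamma)$.
Grafting $U_1$ and $U_2$ onto the last leaf of $U$, we obtain two different trees that satisfy the condition of Proposition~\ref{prop:linear}.
\end{proof}

\subsection{Automata}

\begin{definition}
An \emph{automaton} is a finite nonempty set $Q$ of \emph{states} with two maps $q \mapsto q \cdot 0$ and $q \mapsto q \cdot 1$ from $Q$ to $Q$.
These extend to a right action of $\{0,1\}^*$ on $Q$.
For $q \in Q$ and a binary tree $T$ with $n$ leaves, the \emph{$q$-label} of a vertex $v$ is $q \cdot \alpha_T(v)$, and we put
\[
q \cdot T := \bigl( q \cdot \alpha_T(1), \dots, q \cdot \alpha_T(n) \bigr).
\]
Trees $T$ and $T'$ are \emph{equivalent modulo $Q$} if $q \cdot T = q \cdot T'$ for all $q \in Q$.
Finally, $\alg{A}(Q)$ is the groupoid on the vector space $\ZZ_2^Q$ with the operation
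\[
(\xi \circ \eta)(q) := \xi(q \cdot 0) + \eta(q \cdot 1) \qquad (\xi, \eta \in \ZZ_2^Q,\ q \in Q).
\]
\end{definition}

The groupoid $\alg{A}(Q)$ is finite and linear, with $(\varphi_w \xi)(q) = \xi(q \cdot w)$.
By Proposition~\ref{prop:linear}, it satisfies a bracketing identity if and only if the two trees are equivalent modulo $Q$.
If the automaton has a reset word, then a single starting state decides whether there is a nontrivial identity.

\begin{lemma}\label{lem:reset}
Assume that there are $z \in \{0,1\}^*$ and $q_0 \in Q$ such that $q \cdot z = q_0$ for all $q \in Q$.
Then $\alg{A}(Q)$ is antiassociative if and only if the map $T \mapsto q_0 \cdot T$ is injective.
\end{lemma}

\begin{proof}
If the map is injective, then different trees are inequivalent modulo $Q$.
Conversely, suppose that $T \neq T'$ and $q_0 \cdot T = q_0 \cdot T'$.
Fix a tree that has a leaf with address $z$, and graft $T$ and $T'$ onto this leaf.
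For every $q$, the $q$-label of this leaf is $q_0$, so the two resulting trees are different and equivalent modulo $Q$.
\end{proof}

\begin{example}
Finite linear groupoids can be antiassociative.
Let $Q = \{0,1\}^2$, with $(a,b) \cdot 0 = (0,a)$ and $(a,b) \cdot 1 = (1,b)$.
Suppose that $q \cdot T = q \cdot T'$ for some $q$, and that the leaves $i$ and $i+1$ are siblings in $T$.
The first coordinates of the labels show that in $T'$, too, leaf $i$ is a left child and leaf $i+1$ is a right child.
Consecutive leaves have addresses of the form $u01^j$ and $u10^k$ \cite[Lemma~2.2]{LW}, so these two leaves are siblings in $T'$.
The second coordinates determine the label of their parent.
Removing the two leaves and using induction, we get $T = T'$.
Hence the sixteen-element groupoid $\alg{A}(Q)$ is antiassociative.
\end{example}

\section{Expansion systems}

An automaton may be viewed as a grammar with the rules $q \to (q \cdot 0)(q \cdot 1)$.
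It will be convenient to allow longer rules, as well as letters with no rule.
We first set up a way of comparing derivations in such grammars, and then we show how to get back to automata.

\subsection{Forests and zigzags}

\begin{definition}
An \emph{expansion system} is a finite alphabet $\Gamma$ with a set of \emph{rules} $x \to X$, where $x \in \Gamma$ and $X \in \Gamma^*$ has length at least $2$, such that each letter has at most one rule.
A letter with no rule is \emph{terminal}.

The \emph{full forest} of a nonempty word $W$ is the following ordered forest, which may be infinite.
Its roots are labelled by the letters of $W$.
If a vertex has label $x$ and $x \to X$ is a rule, then its children are labelled by the letters of $X$; a vertex with a terminal label has no children.
A \emph{forest over $W$} is a finite subforest of the full forest that contains all roots, is closed under taking ancestors, and contains all or none of the children of each of its vertices.
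Its \emph{yield} is the word formed by the labels of its leaves, from left to right; these labels need not be terminal.
The word $W$ is \emph{ambiguous} if two different forests over $W$ have the same yield.
\end{definition}

An \emph{expansion} replaces one occurrence of a letter $x$ in a word by the right-hand side of its rule, and a \emph{contraction} is the reverse step.
A \emph{zigzag} is a finite sequence of expansions and contractions, in which the rule and the position of each step are recorded.
It is \emph{closed at $W$} if it begins and ends with $W$.
We attach two invariants to a zigzag; both are familiar from diagram groups \cite{GS}.

The \emph{$x$-balance} of a zigzag is the number of its expansions that use the rule of $x$, minus the number of its contractions that use this rule.

Next, let $\partial W$ be the set of maximal downward paths, finite or infinite, in the full forest of $W$.
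If $W'$ arises from $W$ by an expansion, then the full forest of $W'$ is that of $W$ with one root removed.
Removing this root from the paths that start there gives a bijection $\partial W \to \partial W'$.
To the reverse contraction we assign the inverse bijection.
The \emph{effect} of a zigzag is the composite of the bijections assigned to its steps.
A zigzag carried out inside a factor of a word does nothing to the paths that start outside that factor, and what it does to the other paths does not depend on the rest of the word.
Consequently, two zigzags carried out in disjoint factors have the same joint effect in either order.

\begin{lemma}\label{lem:effect}
If every zigzag closed at $W$ has the identity map as its effect, then $W$ is unambiguous.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be forests over $W$ with the same yield.
Expand $W$ to this yield along $F$, and contract it back to $W$ along $F'$.
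The effect of this zigzag maps the set of paths through the $i$-th leaf of $F$ onto the set of paths through the $i$-th leaf of $F'$, so these two sets are equal.
No vertex of the full forest has exactly one child, hence each vertex is determined by the set of maximal paths through it.
Therefore $F$ and $F'$ have the same leaves, and $F = F'$.
\end{proof}

\begin{lemma}\label{lem:balance}
If some zigzag closed at $W$ has nonzero $x$-balance for some letter $x$, then $W$ is ambiguous.
\end{lemma}

\begin{proof}
Let $n_x(F)$ be the number of internal vertices of $F$ with label $x$.
It suffices to prove that for every zigzag from $W$ to $W'$ there are forests $F$ over $W$ and $F'$ over $W'$ with the same yield such that $n_x(F) - n_x(F')$ is the $x$-balance for all $x$.

We use induction on the length of the zigzag, starting from the forests that consist of roots only.
If a contraction is appended, we place a new root above the contracted roots of $F'$.
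Suppose that an expansion is appended, and consider the root of $F'$ that is to be expanded.
If it is a leaf of $F'$, we first add its children to $F'$ and the children of the corresponding leaf to $F$; this changes none of the differences.
Then we delete this root from $F'$.
In both cases the yields remain equal and the differences change in the same way as the balances.
\end{proof}

\subsection{From expansion systems to automata}

Throughout this subsection, $\E$ is an expansion system and $W$ is a word over its alphabet such that the following holds for some terminal letter $e$:
\begin{equation}\label{eq:spacer}
\parbox{0.8\textwidth}{$W$ and the right-hand sides of all rules have length at least $3$, and their second letter is $e$.}
\end{equation}

We enlarge $\E$ to a system $\E^+$ without terminal letters.
First add a letter $S$ with the rule $S \to W$.
Let $D$ be the set of terminal letters, choose $N$ with $N^2 \geq |D| + 2N$, and add $N$ \emph{openers} $\langle_1, \dots, \langle_N$ and $N$ \emph{closers} $\rangle_1, \dots, \rangle_N$.
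Choose an injection $x \mapsto (j(x), k(x))$ from the set of all members of $D$, openers and closers into $[N]^2$, and give each of these letters the rule
\begin{equation}\label{eq:new}
x \to \langle_{j(x)} \; e \; S \; \rangle_{k(x)}.
\end{equation}

\begin{lemma}\label{lem:completion}
The word $S$ is ambiguous in $\E^+$ if and only if $W$ is ambiguous in $\E$.
\end{lemma}

\begin{proof}
Sufficiency is clear.
Assume that $W$ is unambiguous in $\E$, and let $F$ and $F'$ be trees over $S$ in $\E^+$ with the same yield.
We prove $F = F'$ by induction on the length of the yield.
Call an internal vertex \emph{new} if its rule is of the form \eqref{eq:new}, and call openers and closers \emph{brackets}.
The first child of a new vertex is labelled by an opener and is either a leaf or new, so the yield of a new vertex begins with an opener.

If the common yield has no brackets, then neither tree has a new vertex.
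In this case either both trees have just one vertex, or both come from forests over $W$ in $\E$, and so $F = F'$.

Otherwise $F$ has a new vertex, and we may choose one, $v$, with no new vertex below it.
The yield of $v$ is $\langle_j \, e \, Y \, \rangle_k$, where $Y$ has no brackets.
The leaf of $F'$ that corresponds to this occurrence of $\langle_j$ is the first child of a new vertex $v'$, because openers occur nowhere else in the rules.
If there were a new vertex below $v'$, then the next bracket of the yield after $\langle_j$ would be an opener, whereas it is $\rangle_k$.
Hence there is none, and the yield of $v'$ is the same factor $\langle_j \, e \, Y \, \rangle_k$.
The pair $(j,k)$ shows that $v$ and $v'$ have the same label.
The subtrees rooted at their third children are trees over $S$ with the bracket-free yield $Y$, so they are equal by the previous paragraph.
Deleting everything below $v$ and $v'$, we obtain trees with a shorter common yield, and these are equal by the induction hypothesis.
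Thus $F = F'$.
\end{proof}

\begin{proposition}\label{prop:automaton}
Given $\E$ and $W$ satisfying \eqref{eq:spacer}, one can effectively construct an automaton $Q$ such that $\alg{A}(Q)$ is antiassociative if and only if $W$ is unambiguous in $\E$.
\end{proposition}

\begin{proof}
For each rule $x \to y_1 \cdots y_p$ of $\E^+$, take states $(x,1), \dots, (x,p-1)$, and identify $(x,1)$ with the letter $x$.
Every letter of $\E^+$ has a rule, so every letter is a state.
Define
\[
(x,j) \cdot 0 := y_j,
\qquad
(x,j) \cdot 1 :=
\begin{cases}
(x,j+1), & \text{if $j < p-1$,} \\
y_p, & \text{if $j = p-1$.}
\end{cases}
\]
For any state $q$, the state $q \cdot 0$ is a letter.
By \eqref{eq:spacer} and \eqref{eq:new}, we have $x \cdot 10 = e$ for every letter $x$, and $e \cdot 110 = S$.
Hence $q \cdot 010110 = S$ for all $q$.
In view of Lemmata~\ref{lem:reset} and~\ref{lem:completion}, it remains to show that $T \mapsto S \cdot T$ is injective if and only if $S$ is unambiguous in $\E^+$.

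In a tree over $S$, replace each internal vertex and the edges to its $p$ children by a right comb with $p$ leaves.
This is a bijection from the trees over $S$ onto those binary trees $T$ for which $S \cdot T$ consists of letters, and it sends the yield to $S \cdot T$.
So if $S$ is ambiguous, then the map is not injective.

Conversely, suppose that $T \neq T'$ and $S \cdot T = S \cdot T'$.
Onto each leaf of $T$ and of $T'$ whose $S$-label is some $(x,j)$ with $j \geq 2$, graft the right comb with $p - j + 1$ leaves, where $p$ is the length of the right-hand side of the rule of $x$.
Corresponding leaves receive the same comb, so the two trees remain different and their sequences of $S$-labels remain equal.
All leaves are now labelled by letters, hence $S$ is ambiguous.
\end{proof}

\section{Machines, words and forests}

In this section we assign an expansion system and a word to a machine, and we prove that the word is ambiguous exactly when the machine runs into a cycle.

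\subsection{Two-stack machines}

We use a form of Turing machine in which the head stands between two cells and faces one of them.

\begin{definition}\label{def:machine}
A \emph{two-stack machine} $\M$ has four pairwise disjoint finite sets of \emph{symbols}: the left tape symbols $\Sigma_0$, the right tape symbols $\Sigma_1$, the left-facing heads $P_0$ and the right-facing heads $P_1$.
It has \emph{instructions} $\sigma_i \to \tau_i$ $(i \in [k]$, $k \geq 1)$, with pairwise different \emph{sources} $\sigma_i$ and with \emph{targets} $\tau_i$, such that
\[
\sigma_i \in \Sigma_0 P_0 \cup P_1 \Sigma_1,
\qquad
\tau_i \in P_0 \Sigma_1^* \cup \Sigma_0^* P_1.
\]
A \emph{configuration} is a word in $\Sigma_0^* (P_0 \cup P_1) \Sigma_1^*$, and an instruction is applied by replacing its source by its target.
At most one instruction applies to a configuration, so an initial configuration $w_0$ determines a finite or infinite \emph{run} $w_0, w_1, \dots$.
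We say that $\M$ \emph{cycles from $w_0$} if some configuration occurs twice in this run.
\end{definition}

Observe that the head of a source faces the other symbol of that source, while the head of a target faces away from the rest of the target.

\begin{lemma}\label{lem:turing}
Given a Turing machine, one can effectively construct a two-stack machine $\M$ and a configuration $w_0$ such that $\M$ cycles from $w_0$ if and only if the Turing machine halts on the empty tape.
\end{lemma}

\begin{proof}
Let the Turing machine be deterministic, with blank symbol $\square$, initial state $p_0$ and halting state $h$, and let a transition be defined for every tape symbol and every state other than $h$.
Add a filler $\diamond$ and an end marker $\#$ to its tape alphabet, and let $\Sigma_0$ and $\Sigma_1$ consist of copies $a_0$ and $a_1$ of the symbols $a$ of the enlarged alphabet.
Take heads $\lf{p} \in P_0$ and $\rf{p} \in P_1$ for each state $p$, and also $\lf{p^*} \in P_0$ and $\rf{p^*} \in P_1$ for $p \neq h$.
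The instructions are as follows, where $p \neq h$, $c \in \Sigma_0$ and $d \in \Sigma_1$ are arbitrary.
\begin{enumerate}[label={\upshape (\roman*)}]
\item Suppose that in state $p$ the Turing machine replaces $a$ by $b$ and enters state $p'$.
The sources $\rf{p} a_1$ and $a_0 \lf{p}$ both have the target $\diamond_0 b_0 \rf{p'}$ if it moves right, and $\lf{p'} b_1 \diamond_1$ if it moves left.
\item Fillers are skipped: $\rf{p} \diamond_1 \to \diamond_0 \rf{p}$ and $\diamond_0 \lf{p} \to \lf{p} \diamond_1$.
\item The tape is extended when necessary:
\begin{align*}
\rf{p} \#_1 &\to \lf{p^*} \square_1 \#_1, & c \, \lf{p^*} &\to c \, \rf{p}, \\
\#_0 \lf{p} &\to \#_0 \square_0 \rf{p^*}, & \rf{p^*} d &\to \lf{p} \, d.
\end{align*}
\item The halting state turns on the spot: $\rf{h} d \to \lf{h} d$ and $c \lf{h} \to c \rf{h}$.
\end{enumerate}
Let $w_0 := \#_0 \rf{p_0} \#_1$.
If fillers are ignored, then the run from $w_0$ follows the computation of the Turing machine, with one instruction of type (i) for each step.
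If $h$ is reached, then the run enters a cycle of length $2$.
Otherwise, instructions of type (i) are applied infinitely often.
They lengthen the configuration, and no instruction shortens it, so the run is not eventually periodic and no configuration is repeated.
\end{proof}

\subsection{The expansion system of a machine}

Two rules of the form $l \to l v m$ and $r \to m u r$ allow us to exchange $u$ and $v$ between the letters $l$ and $r$, because both $l u r$ and $l v r$ expand to $l v m u r$.
Since a letter may have only one rule, every instruction needs its own letters $l$ and $r$.
We therefore surround each symbol of the machine by all of these letters.

Fix a two-stack machine $\M$ with the notation of Definition~\ref{def:machine}.
For each instruction, put
\begin{equation}\label{eq:uv}
(u_i, v_i) :=
\begin{cases}
(\sigma_i, \tau_i), & \text{if the head of $\tau_i$ is right-facing,} \\
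(\tau_i, \sigma_i), & \text{if the head of $\tau_i$ is left-facing.}
\end{cases}
\end{equation}

\begin{definition}
The alphabet of the expansion system $\E(\M)$ consists of the symbols of $\M$ and further letters $e$ and $l_i, m_i, r_i$ $(i \in [k])$.
Let
\[
L := l_1 e \, l_2 e \cdots l_k e, \qquad R := r_1 r_2 \cdots r_k.
\]
For a nonempty word $w = c_1 \cdots c_n$ of symbols, let $\widehat{w} := L c_1 R \, L c_2 R \cdots L c_n R$, and let $[w]_i$ be the factor of $\widehat{w}$ strictly between its first $l_i$ and its last $r_i$:
\begin{equation}\label{eq:trim}
[w]_i = e \, l_{i+1} e \cdots l_k e \;\; c_1 R L c_2 \cdots R L c_n \;\; r_1 \cdots r_{i-1}.
\end{equation}
The rules of $\E(\M)$ are
\[
l_i \to l_i \, [v_i]_i \, m_i,
\qquad
r_i \to m_i \, [u_i]_i \, r_i
\qquad (i \in [k]).
\]
\end{definition}

From now on, the word \emph{symbol} refers only to the symbols of $\M$, and not to the letters $e$, $l_i$, $m_i$, $r_i$.
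A \emph{reduction} is one of the following replacements, carried out in a factor of an arbitrary word:
\begin{align*}
&(\mathrm{a}_i) & l_i \, [v_i]_i \, m_i &\Rightarrow l_i, \\
&(\mathrm{b}_i) & m_i \, [u_i]_i \, r_i &\Rightarrow r_i, \\
&(\mathrm{c}_i) & l_i \, [\sigma_i]_i \, r_i &\Rightarrow l_i \, [\tau_i]_i \, r_i.
\end{align*}
The reductions $(\mathrm{a}_i)$ and $(\mathrm{b}_i)$ are precisely the contractions.
We regard $(\mathrm{c}_i)$ as the two-step zigzag
\begin{equation}\label{eq:peak}
l_i \, [u_i]_i \, r_i
\;\overset{(\mathrm{a}_i)}{\Longleftarrow}\;
l_i \, [v_i]_i \, m_i \, [u_i]_i \, r_i
\;\overset{(\mathrm{b}_i)}{\Longrightarrow}\;
l_i \, [v_i]_i \, r_i,
\end{equation}
read from left to right if $\sigma_i = u_i$, and from right to left if $\sigma_i = v_i$.
In this way every reduction has an effect and balances.
The choice \eqref{eq:uv} was made so that the middle word of \eqref{eq:peak} is the only way in which two reductions can compete.

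\begin{lemma}\label{lem:overlap}
Suppose that two different reductions apply to a word and that the occurrences of their left-hand sides have a position in common.
Then they are of types $(\mathrm{a}_i)$ and $(\mathrm{b}_i)$ for the same $i$, and the only common position is that of the letter $m_i$.
\end{lemma}

\begin{proof}
Write the two occurrences as $Y = x [w]_i y$ and $Y' = x' [w']_j y'$, where $w \in \{\sigma_i, \tau_i\}$, $x \in \{l_i, m_i\}$ and $y \in \{r_i, m_i\}$, and similarly for $Y'$.
The symbols in $Y$ spell $w$, and those in $Y'$ spell $w'$.

Assume first that no common position carries a symbol.
Then neither occurrence contains the other, so we may assume that the common part is a suffix of $Y$ and a prefix of $Y'$.
By \eqref{eq:trim}, it is a suffix of $r_1 \cdots r_{i-1} y$, and it begins with $x' \in \{l_j, m_j\}$.
This is possible only if it is the single letter $y = m_i = m_j = x'$, which is the situation described in the statement.

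Assume now that some common position carries a symbol; we derive a contradiction.
Both $w$ and $w'$ are configurations.
If the common symbol lies in $\Sigma_0$, then both occurrences contain the first head to its right, and if it lies in $\Sigma_1$, then both contain the first head to its left.
In any case, $Y$ and $Y'$ share their head $p$.

Let $p$ be right-facing.
There are two possibilities for $Y$.
\begin{enumerate}[label={\upshape (\roman*)}]
\item $w = \sigma_i = p d$ with $d \in \Sigma_1$. Then $p$ is followed by $R L d$.
\item $w = \tau_i$, and $w$ ends with $p$. By \eqref{eq:uv} we have $\tau_i = v_i$, so $Y$ is of type $(\mathrm{a}_i)$, and $p$ is followed by $r_1 \cdots r_{i-1} m_i$.
\end{enumerate}
The same alternative applies to $Y'$.
The letters after $p$ show which case occurs, so it is the same case for $Y$ and $Y'$.
In case (i) we get $\sigma_i = p d = \sigma_j$, hence $i = j$, as the sources are different.
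In case (ii) we get $m_i = m_j$.
Either way, $i = j$ and $w = w'$, so $Y$ and $Y'$ occupy the same positions.
Different types of reduction have different left-hand sides, so the two reductions coincide, contrary to our assumption.

Let $p$ be left-facing.
Then either $w = \sigma_i = c p$ with $c \in \Sigma_0$, and $p$ is preceded by $c R L$; or $w = \tau_i = u_i$ begins with $p$, the occurrence $Y$ is of type $(\mathrm{b}_i)$, and $p$ is preceded by $m_i \, e \, l_{i+1} e \cdots l_k e$.
The letters before $p$ now determine the case and the index $i$, and we reach the same contradiction.
\end{proof}

\begin{remark}
Some care of this kind is necessary.
Suppose that a word $y = l y' r$ is a prefix of the right-hand side of a rule $l \to y z$ and a suffix of the right-hand side of a rule $r \to x y$.
Expanding $l$ and then the newly created last letter of $y$, or expanding $r$ and then the newly created first letter of $y$, we get two different forests over $y$ with the yield $l y' x y z y' r$.
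An ambiguity of this sort would be present whatever the machine does.
\end{remark}

The next lemma is the usual argument for strongly confluent systems \cite{Huet}, applied to zigzags rather than to their endpoints, in the spirit of \cite{SOK}.
It does not require the reductions to terminate.

\begin{lemma}\label{lem:straighten}
Every zigzag in $\E(\M)$ has the same endpoints and the same effect as a sequence of reductions followed by a sequence of reversed reductions.
\end{lemma}

\begin{proof}
Contractions are reductions and expansions are reversed reductions, so we may start with an arbitrary sequence of reductions and reversed reductions.
Suppose that it contains two consecutive steps $W_1 \Leftarrow W \Rightarrow W_2$.
If the two reductions of $W$ are the same, delete both steps.
If their left-hand sides are disjoint, replace the two steps by $W_1 \Rightarrow W' \Leftarrow W_2$, where $W'$ is the result of carrying out both reductions.
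In the remaining case, Lemma~\ref{lem:overlap} shows that the two steps form the zigzag \eqref{eq:peak}, read in one of the two directions, so we can replace them by a single reduction $(\mathrm{c}_i)$ or by its reverse.

None of these replacements changes the endpoints or the effect.
Each of them decreases the number of pairs consisting of a reversed reduction and a later reduction.
Hence the process ends with a sequence of the required form.
\end{proof}

\begin{proposition}\label{prop:simulation}
For any configuration $w_0$, the word $\widehat{w_0}$ is ambiguous in $\E(\M)$ if and only if $\M$ cycles from $w_0$.
\end{proposition}

\begin{proof}
Let $w$ be a configuration.
The word $\widehat{w}$ contains none of the letters $m_i$, so no reduction $(\mathrm{a}_i)$ or $(\mathrm{b}_i)$ applies to it.
The reduction $(\mathrm{c}_i)$ applies exactly when $\sigma_i$ is a factor of $w$; it then applies in only one place, and it turns the factor $\widehat{\sigma_i}$ into $\widehat{\tau_i}$.
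Therefore the sequences of reductions starting at $\widehat{w_0}$ are exactly the initial segments of
\begin{equation}\label{eq:run}
\widehat{w_0} \Rightarrow \widehat{w_1} \Rightarrow \widehat{w_2} \Rightarrow \cdots,
\end{equation}
where $w_0, w_1, w_2, \dots$ is the run of $\M$.

Assume that $\M$ does not cycle from $w_0$, and consider any zigzag closed at $\widehat{w_0}$.
By Lemma~\ref{lem:straighten}, it has the same effect as one initial segment of \eqref{eq:run} followed by the reverse of another initial segment with the same last word.
The words in \eqref{eq:run} are pairwise different, so the two segments are equal, and the effect is the identity map.
By Lemma~\ref{lem:effect}, $\widehat{w_0}$ is unambiguous.

Conversely, assume that $w_m = w_n$ with $m < n$.
Follow \eqref{eq:run} for $n$ steps, and return to $\widehat{w_0}$ by reversing its first $m$ steps.
The balances of this closed zigzag are those of the segment from $\widehat{w_m}$ to $\widehat{w_n}$.
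Let $i$ be an instruction used in this segment.
By \eqref{eq:peak}, each reduction $(\mathrm{c}_i)$ has $l_i$-balance $1$ if $\sigma_i = u_i$, and $-1$ if $\sigma_i = v_i$, whereas $(\mathrm{c}_j)$ has $l_i$-balance $0$ for $j \neq i$.
The nonzero contributions thus all have the same sign, and the total $l_i$-balance is not zero.
By Lemma~\ref{lem:balance}, $\widehat{w_0}$ is ambiguous.
\end{proof}

\section{Decision problems for associative spectra}

We can now prove the main theorem.
Finite groupoids are understood to be given by their multiplication tables.

\begin{theorem}\label{thm:main}
There is an algorithm that assigns to each Turing machine a finite linear groupoid $\alg{A}$, on a vector space over $\ZZ_2$, such that the following conditions are equivalent:
\begin{enumerate}[label={\upshape (\roman*)}]
\item $\alg{A}$ is antiassociative;
\item the Turing machine does not halt on the empty tape.
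\end{enumerate}
Consequently, it is undecidable whether a finite groupoid is antiassociative.
More precisely, the set of finite antiassociative groupoids is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Construct $\M$ and $w_0$ as in Lemma~\ref{lem:turing}.
In $\E(\M)$ the letter $e$ is terminal, and by \eqref{eq:trim} it is the second letter of every right-hand side.
It is also the second letter of $\widehat{w_0}$, and all of these words have length at least $3$.
Thus \eqref{eq:spacer} holds for $\E(\M)$ and $\widehat{w_0}$.
Let $Q$ be the automaton of Proposition~\ref{prop:automaton}, and put $\alg{A} := \alg{A}(Q)$.

By that proposition, $\alg{A}$ is antiassociative if and only if $\widehat{w_0}$ is unambiguous.
By Proposition~\ref{prop:simulation}, this holds if and only if $\M$ does not cycle from $w_0$, and by Lemma~\ref{lem:turing}, this is equivalent to (ii).
Finally, the finite groupoids that are not antiassociative can be enumerated by testing bracketing identities one by one, so the set in question belongs to $\Pi^0_1$.
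\end{proof}

\begin{remark}
If we start from a Turing machine that searches for a contradiction in ZFC, we obtain a finite groupoid that is antiassociative if and only if ZFC is consistent.
\end{remark}

The first corollary concerns the function $f$ of Cs\'ak\'any and Waldhauser that was defined in the introduction.

\begin{corollary}\label{cor:f}
Let $g(n)$ be the least number such that every $n$-element groupoid that is not antiassociative satisfies a nontrivial bracketing identity of size at most $g(n)$.
Then neither $g$ nor $f$ is bounded above by a computable function.
\end{corollary}

\begin{proof}
A computable upper bound for $g$ would allow us to decide antiassociativity by testing finitely many identities, contrary to Theorem~\ref{thm:main}.

It now suffices to show that $g(n) \leq f(n)$ for $n \geq 2$.
Let $\alg{B}$ be any $n$-element groupoid that has the two-element implication groupoid as a subgroupoid; then $\alg{B}$ is antiassociative.
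If an $n$-element groupoid satisfies no nontrivial bracketing identity of size at most $f(n)$, then the first $f(n)$ terms of its spectrum are those of $\alg{B}$.
Hence it has the same spectrum as $\alg{B}$ and is antiassociative.
\end{proof}

We call an identity \emph{multilinear} if no variable occurs more than once on either side.
A groupoid satisfies no nontrivial multilinear identity only if its associative-commutative spectrum, in the sense of Huang and Lehtonen \cite{HL}, takes the largest possible values $n! \, C_{n-1}$.

\begin{corollary}\label{cor:spectra}
Each of the following properties of finite groupoids $\alg{A}$ and $\alg{B}$ is undecidable:
\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{it:spectrum} $\alg{A}$ and $\alg{B}$ have the same associative spectrum;
\item\label{it:fine} $\alg{A}$ and $\alg{B}$ satisfy the same bracketing identities;
\item\label{it:growth} $\limsup_{n \to \infty} s_n(\alg{A})^{1/n} = 4$;
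\item\label{it:multilinear} $\alg{A}$ satisfies some nontrivial multilinear identity.
\end{enumerate}
The first two remain undecidable when $\alg{B}$ is the two-element implication groupoid.
\end{corollary}

\begin{proof}
For this choice of $\alg{B}$, both \ref{it:spectrum} and \ref{it:fine} say that $\alg{A}$ is antiassociative.

We show that \ref{it:growth} is also equivalent to antiassociativity.
One direction follows from $C_{n-1}^{1/n} \to 4$.
For the other, suppose that $\alg{A}$ satisfies a bracketing identity whose trees $T \neq T'$ have $k$ leaves; necessarily $k \geq 3$.
Write trees in prefix notation, and assume that $T'$ precedes $T$ lexicographically.
If a vertex of some tree, together with all its descendants, forms a copy of $T$, then replacing this copy by $T'$ preserves the term operation and makes the tree lexicographically smaller.
Hence $s_n(\alg{A})$ is at most the number of trees with $n$ leaves that have no such vertex.
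The generating function $y(x)$ of these trees satisfies $y = x + y^2 - x^k$, so
\[
y(x) = \tfrac{1}{2} \Bigl( 1 - \sqrt{1 - 4x + 4x^k} \Bigr).
\]
The polynomial under the root is positive on $[0, 1/4]$.
By Pringsheim's theorem, the radius of convergence of $y$ exceeds $1/4$, and \ref{it:growth} fails.

For \ref{it:multilinear}, let $\alg{G}$ be the symmetric group of degree $3$.
Substituting the neutral element for all but one or two variables, we see that $\alg{G}$ satisfies a multilinear identity if and only if both sides have the same variables in the same order.
Therefore $\alg{A} \times \alg{G}$ satisfies a nontrivial multilinear identity if and only if $\alg{A}$ is not antiassociative.
\end{proof}

\begin{remark}
Pairs of binary trees with equally many leaves represent the elements of Thompson's group $F$, and the pair $(T,T')$ represents the neutral element only if $T = T'$.
Geoghegan and Guzm\'an \cite{GG} measure the associativity of a groupoid by the subgroup of $F$ that its bracketing identities represent.
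Theorem~\ref{thm:main} says that triviality of this subgroup is undecidable for finite groupoids.
The pairs with $q \cdot T = q \cdot T'$ for one fixed state $q$ also represent a subgroup of $F$.
Subgroups of this kind are closed in the sense of Golan and Sapir; see \cite{Golan} for their description by tree automata.
\end{remark}

\section{Open problems}

The groupoids $\alg{A}(Q)$ in the proof of Theorem~\ref{thm:main} are neither commutative nor idempotent, and by Proposition~\ref{prop:invertible} no linear construction can give bijective left or right translations.
Our method therefore leaves the following cases open.

\begin{problem}
Is antiassociativity decidable for finite commutative groupoids, for finite idempotent groupoids, or for finite groupoids in which all left translations are bijective?
\end{problem}

Corollary~\ref{cor:spectra} shows that the exponential growth rate of a spectrum cannot be compared with $4$ by an algorithm.
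It does not exclude that every such growth rate can be approximated effectively.

\begin{problem}
Is $\limsup_{n \to \infty} s_n(\alg{A})^{1/n}$ a computable real number for every finite groupoid $\alg{A}$?
\end{problem}

Finally, antiassociativity means that the empty set is a basis of the bracketing identities.
It is natural to ask the corresponding question for finite bases.

\begin{problem}
Is it decidable whether all bracketing identities of a finite groupoid follow from finitely many of them?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Belousov}
V.~D. Belousov,
Balanced identities in quasigroups (Russian),
Mat. Sb. (N.S.) \textbf{70(112)} (1966), 55--97.

\bibitem{BHS}
M.~S. Braitt, D. Hobby, D. Silberger,
Completely dissociative groupoids,
Math. Bohem. \textbf{137} (2012), 79--97.

\bibitem{Cantor}
D.~G. Cantor,
On the ambiguity problem of Backus systems,
J. ACM \textbf{9} (1962), 477--479.

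\bibitem{CW}
B. Cs\'ak\'any, T. Waldhauser,
Associative spectra of binary operations,
Mult.-Valued Log. \textbf{5} (2000), 175--200.

\bibitem{GG}
R. Geoghegan, F. Guzm\'an,
Associativity and Thompson's group,
in: Topological and asymptotic aspects of group theory,
Contemp. Math. \textbf{394}, Amer. Math. Soc., 2006, 113--135.

\bibitem{Golan}
G. Golan Polak,
On maximal subgroups of Thompson's group $F$,
arXiv:2209.03244.

\bibitem{GS}
V. Guba, M. Sapir,
Diagram groups,
Mem. Amer. Math. Soc. \textbf{130} (1997), no.~620.

\bibitem{HL}
J. Huang, E. Lehtonen,
The associative-commutative spectrum of a binary operation,
Discrete Math. \textbf{346} (2023), 113535.

\bibitem{Huet}
G. Huet,
Confluent reductions: abstract properties and applications to term rewriting systems,
J. ACM \textbf{27} (1980), 797--821.

\bibitem{Kalicki}
J. Kalicki,
On comparison of finite algebras,
Proc. Amer. Math. Soc. \textbf{3} (1952), 36--40.

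\bibitem{LW-graph}
E. Lehtonen, T. Waldhauser,
Associative spectra of graph algebras I. Foundations, undirected graphs, antiassociative graphs,
J. Algebraic Combin. \textbf{53} (2021), 613--638.

\bibitem{LW}
E. Lehtonen, T. Waldhauser,
Associativity conditions for linear quasigroups and equivalence relations on binary trees,
arXiv preprint, 2023; version of November 2026.

\bibitem{McKenzie}
R. McKenzie,
Tarski's finite basis problem is undecidable,
Internat. J. Algebra Comput. \textbf{6} (1996), 49--104.

\bibitem{Moura}
A.~Q. Moura,
Group-product rigidity and Higman--Thompson reassociation groups,
arXiv:2608.20703.

\bibitem{SOK}
C.~C. Squier, F. Otto, Y. Kobayashi,
A finiteness condition for rewriting systems,
Theoret. Comput. Sci. \textbf{131} (1994), 271--294.

\end{thebibliography}

\end{document}
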